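\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\rom}{\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Ideal structure of $L^p$-operator algebras of SGDS]
{Ideal structure of \boldmath{$L^p$}-operator algebras of singly generated dynamical systems}
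\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H10; Secondary 47L10, 46L55, 43A45}

\begin{abstract}
For every $p\in[1,\infty]$, we classify the closed ideals of the $L^p$-operator algebra of a singly generated dynamical system by families of closed ideals of the $L^p$-operator algebra of $\Z$, subject to three conditions. The case $p=2$ is a theorem of Katsura. We deduce this from a classification which holds for all amenable Hausdorff \'etale groupoids. For $p=1$, for $p=\infty$ and for the $I$-norm, it holds without amenability.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A singly generated dynamical system (SGDS) $\Sigma=(X,\sigma)$ gives an algebra $F^p(\Sigma)$ of operators on $\ell^p$-spaces for each $p\in[1,\infty]$, and $F^2(\Sigma)$ is its $C^*$-algebra. In \cite[Theorem~7.8]{K}, Katsura classifies the ideals of $F^2(\Sigma)$ by certain subsets of $X\times\T$, called admissible sets. We extend his theorem to the whole range $1\leq p\leq\infty$.

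For $p=2$, more general systems have been studied since then. In \cite{BCS}, Brix, Carlsen and Sims treat a class of commuting local homeomorphisms. In \cite{CN2,CN3}, Christensen and Neshveyev treat amenable second countable \'etale groupoids whose isotropy groups are abelian or, more generally, of local polynomial growth. They start from the Effros--Hahn theorem of \cite{IW}. The $L^p$-versions of these algebras go back to Phillips \cite{P} and to Gardella and Lupini \cite{GL}. For $p\neq2$, the results on ideals known to us concern simplicity, or assume some form of topological freeness, so that the isotropy groups contribute no ideals (see \cite{P,CMR,BK,BKM}).

Our main result (Theorem~\ref{MainThm}) has no hypothesis on $\Sigma$ or $p$. It says that the closed ideals of $F^p(\Sigma)$ correspond to the families $(\cJ_x)_{x\in X}$ of closed ideals of the commutative algebra $F^p(\Z)\subset C(\T)$ which satisfy three conditions parallel to those of \cite{K}. The ideals of $F^p(\Z)$ cannot be avoided, because $F^p(\Z)$ is the algebra of a single fixed point. We also determine what admissible sets describe when $p\neq 2$. They always classify the intersections of closed prime ideals (Theorem~\ref{Thm:prime}). They classify all closed ideals exactly when no periodic point is isolated in its orbit (Theorem~\ref{Thm:sharp}). The last statement has a precedent in the work of de Jeu and Tomiyama \cite{JT} on the $\ell^1$-crossed product of a homeomorphism. That algebra has a larger norm and is not treated here.

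Most of the proof applies to a Hausdorff \'etale groupoid $G$ with arbitrary isotropy groups and no countability assumption. If $G$ is amenable, we classify the closed ideals of $F^p(G)$ by closed ideals of the algebras of the isotropy groups, and we compute all quotient norms (Theorem~\ref{Thm:G}). For $p=1$, for $p=\infty$ and for the $I$-norm completion of $C_c(G)$, the same theorem holds for every $G$. For each $p$ with $1<p<\infty$, it fails for some non-amenable $G$ (Remark~\ref{Rem:HLS}).

The contribution of this paper is the case $p\neq2$. There a closed ideal need not be an intersection of prime ideals, so the arguments with irreducible representations in the papers above are not available. We construct elements of ideals directly, by gluing local approximations. We borrow several ideas. The isotropy fibers of an ideal come from \cite{CN1}, which also contains a $C^*$-algebraic counterpart of Lemma~\ref{Lem:usc}. The localization of operator norms comes from coarse geometry \cite{CTWY}, and the random partitions come from \cite{KT,BNS}. The failure of spectral synthesis is proved by the method of Malliavin and Kahane.

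The sections are arranged as follows. In Section~\ref{Sec:def}, we define the algebras. In Section~\ref{Sec:res}, we study restrictions of their elements to finite sets of units. In Section~\ref{Sec:JI}, we pass from ideals to families of ideals and back. In Section~\ref{Sec:proof}, we show that these two operations are mutually inverse. In Section~\ref{Sec:adm}, we return to SGDSs and prove the main theorem. In Section~\ref{Sec:prime}, we compare it with the classification by admissible sets. The facts on $F^p(\Z)$ which we use are collected in Appendix~\ref{Sec:App}.

\section{Singly generated dynamical systems and their algebras}\label{Sec:def}

Locally compact spaces are Hausdorff, and $\N=\{0,1,2,\ldots\}$. From now on, an {\em ideal} is a closed two-sided ideal.

\begin{definition}
An {\em SGDS} $\Sigma=(X,\sigma)$ consists of a locally compact space $X$ and a local homeomorphism $\sigma\colon U\to X$ defined on an open set $U\subset X$.
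\end{definition}

An equation involving $\sigma^k(x)$ includes the assertion that $\sigma^k(x)$ is defined. The {\em orbit} of $x$ consists of the points $y$ with $\sigma^k(y)=\sigma^l(x)$ for some $k,l\in\N$. Following \cite{K}, we call $x$ {\em periodic} if $\sigma^{l+n}(x)=\sigma^l(x)$ for some $l\geq0$ and $n\geq1$. We denote the least possible values of $l$ and $n$ by $l(x)$ and $n(x)$. The equation then holds exactly when $l\geq l(x)$ and $n(x)$ divides $n$. If $x$ is not periodic, we put $l(x)=\infty$ and $n(x)=0$.

\begin{definition}[\cite{R}]
For $k,l\in\N$, we set
\[
Z(k,l)=\{(z,k-l,y)\in X\times\Z\times X\mid \sigma^k(z)=\sigma^l(y)\}.
\]
The groupoid $G_\Sigma$ is the union of these sets, with the product $(z,i,y)(y,j,x)=(z,i+j,x)$. Each $Z(k,l)$ is open in $G_\Sigma$ and has the topology coming from $X\times X$.
\end{definition}

The groupoid $G_\Sigma$ is locally compact, Hausdorff and \'etale. Its unit space is $X$, and its isotropy group at $x$ is $n(x)\Z$.

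Let $G$ be any locally compact Hausdorff \'etale groupoid with unit space $X$, range map $r$ and source map $s$. We write $G_y=s^{-1}(y)$, $G^z=r^{-1}(z)$ and $G^z_y=G^z\cap G_y$. A {\em bisection} is a subset on which $r$ and $s$ are injective. For a compact set $K\subset G$, let $n_K$ be the least number of bisections which cover $K$. We use the usual notion of amenability (see \cite[Section~5.6]{BO}) in the following normalized form.

\begin{definition}
A {\em $(K,\delta)$-mean} is a function $\eta\in C_c(G)$ with $\eta\geq0$ such that
\[
\sum_{h\in G^y}\eta(h)=1\quad (y\in r(K)\cup s(K)),\qquad
\sum_{h\in G^{s(g)}}|\eta(gh)-\eta(h)|<\delta\quad (g\in K).
\]
The groupoid $G$ is {\em amenable} if a $(K,\delta)$-mean exists for every compact $K\subset G$ and every $\delta>0$.
\end{definition}

The next lemma is well known (see \cite{R}). We give a proof which needs no countability.

\begin{lemma}\label{Lem:amen}
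The groupoid $G_\Sigma$ is amenable.
\end{lemma}

\begin{proof}
Take a compact set $K$. There are $k\in\N$ and a compact set $C\subset U$ such that each element of $K\setminus X$ is a product of at most $k$ elements $(y,1,\sigma(y))^{\pm1}$ with $y\in C$. For $0<\delta<1$, choose $\rho\in C_c(U)\subset C_c(X)$ with $0\leq\rho\leq1-\delta$ and $\rho=1-\delta$ on $C$. We set
\[
\eta(y,j,\sigma^j(y))=\big(1-\rho(\sigma^j(y))\big)\prod_{i=0}^{j-1}\rho(\sigma^i(y))\qquad(j\in\N),
\]
and $\eta=0$ at all other points. This function is continuous, and its sum over each $G^y$ is $1$. Let $g=(y,1,\sigma(y))$ with $y\in C$. We have $\eta(gh)=(1-\delta)\eta(h)$ for $h\neq g^{-1}$, while $\eta(gg^{-1})=\delta$ and $\eta(g^{-1})=0$. Hence $\sum_h|\eta(gh)-\eta(h)|=2\delta$. As a function of $g$, this sum is subadditive and invariant under inversion. Thus it is at most $2k\delta$ on $K$. The terms with $j\geq m$ contribute at most $(1-\delta)^m$ to the sum over each $G^y$. We discard them for a large $m$, and multiply by a compactly supported function of $y$ which restores the normalization on $r(K)\cup s(K)$. This gives a $(K,(2k+1)\delta)$-mean.
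\end{proof}

As in \cite{BKM}, we allow several exponents at once. We fix a non-empty set $P\subset[1,\infty]$. For a square matrix $T$ over any index set, let $\|T\|$ be the supremum of the norms of its $E\times E$ submatrices on $\ell^p(E)$, where $E$ is finite and $p\in P$.

\begin{definition}
For a function $a\colon G\to\C$, we set
\[
\|a\|=\sup_{x\in X}\big\|\big(a(gh^{-1})\big)_{g,h\in G_x}\big\|.
\]
The functions with $\|a\|<\infty$ form a Banach space, and $F^P(G)$ is the closure of $C_c(G)$ in it. We write $F^P(\Sigma)=F^P(G_\Sigma)$ and $F^p=F^{\{p\}}$.
\end{definition}

For $P=\{1\}$ the norm is the supremum of the {\em column sums} $\sum_{g\in G_y}|a(g)|$. For $P=\{\infty\}$ it is the supremum of the {\em row sums} $\sum_{g\in G^z}|a(g)|$. For $P=\{1,\infty\}$ it is the $I$-norm. We have $F^2(G)=C^*_r(G)$. The algebra $F^2(\Sigma)$ is the algebra $C^*(\Sigma)$ of \cite{K} by the gauge-invariant uniqueness theorem \cite[Proposition~A.1]{K}; the generator $t^1(\xi)$ becomes the function $(y,1,\sigma(y))\mapsto\xi(y)$.

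Let $M$ be the closure of the space of all bounded functions supported on finitely many bisections. Convolution corresponds to the product of matrices, and makes $M$ a Banach algebra. It contains $F^P(G)$ as a subalgebra. It also contains the bounded functions $\chi,\chi'$ on $X$, and $(\chi a\chi')(g)=\chi(r(g))a(g)\chi'(s(g))$. The matrices of a function supported on a bisection have at most one non-zero entry in each row and each column. Hence
\begin{equation}\label{eq:band}
\|a\|\leq n_K\sup|a|\qquad\text{if $a$ vanishes outside a compact set $K$.}
\end{equation}
If $\chi_1,\ldots,\chi_k\colon X\to[0,1]$ satisfy $\chi_i\chi_j=0$ for $i\neq j$, then
\begin{equation}\label{eq:block}
\Big\|\sum_i\chi_ia_i\chi_i\Big\|\leq\max_i\|a_i\|\qquad(a_i\in M),
\end{equation}
because the matrices on the left are block diagonal.

In Sections~\ref{Sec:res}--\ref{Sec:proof}, we write $B=F^P(G)$ and {\em we assume that $G$ is amenable or that $P\subset\{1,\infty\}$}.

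\section{Restrictions to finite sets}\label{Sec:res}

We denote by $1_W$ and $1_g$ the characteristic functions of a set $W\subset X$ and of a point $g\in G$. For $a\in M$ and $x,y,z\in X$, we set
\[
a_W=1_Wa1_W,\qquad a_{z,y}=1_za1_y,\qquad a_x=a_{x,x}.
\]
The following known construction lets us treat all $p\in P$ simultaneously.

\begin{lemma}[{cf.\ \cite{KT,BNS}}]\label{Lem:random}
Let $\phi_1,\ldots,\phi_k$ be non-negative functions on a set $\Omega$. Let $t_1,\ldots,t_k$ be independent exponential random variables of mean $1$, and define disjoint random sets by
\[
\Omega_i=\{y\in\Omega\mid \phi_i(y)>0,\ \phi_i(y)/t_i>\phi_j(y)/t_j\text{ for all }j\neq i\}.
\]
If $\sum_i\phi_i(y)=\sum_i\phi_i(z)=1$ and $\sum_i|\phi_i(y)-\phi_i(z)|<\delta$, then $y$ and $z$ lie in the same $\Omega_i$ with probability greater than $1-\delta$.
\end{lemma}

\begin{proof}
Let $\alpha_i$ be the minimum and $\beta_i$ the maximum of $\phi_i(y)$ and $\phi_i(z)$. Suppose $\alpha_i>0$. Both points lie in $\Omega_i$ when $\alpha_i/t_i>\beta_j/t_j$ for all $j\neq i$. This event has probability $\alpha_i/(\alpha_i+\sum_{j\neq i}\beta_j)$. The sum of these numbers is at least $\sum_i\alpha_i/\sum_i\beta_i>(1-\delta/2)/(1+\delta/2)\geq1-\delta$.
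\end{proof}

\begin{lemma}\label{Lem:usc}
For $a\in B$ and a finite set $F\subset X$, we have $\|a_F\|=\inf_W\|a_W\|$, where $W$ runs over the open sets containing $F$.
\end{lemma}

\begin{proof}
Clearly $\|a_F\|\leq\|a_W\|$. For the converse we may assume that $a\in C_c(G)$. Set $K=\supp a$ and take $\e>0$. We first find a compact set $L\subset G$ such that all $W\subset X$ satisfy
\begin{equation}\label{eq:loc}
\|a_W\|\leq\e+\sup_{y\in s(L)}\|T_{y,W}\|,\qquad T_{y,W}:=\big(a_W(gh^{-1})\big)_{g,h\in L\cap G_y}.
\end{equation}
If $P\subset\{1,\infty\}$, we take $L=K\cup K^{-1}\cup r(K)\cup s(K)$. Then every non-zero column sum or row sum of $a_W$ occurs in some $T_{y,W}$.

If $G$ is amenable, we take a $(K,\delta)$-mean $\eta$ with $n_K\delta\sup|a|\leq\e$, and set $L=\supp\eta$. Let $E\subset G_x$ be finite, and let $T=(a_W(gh^{-1}))_{g,h\in E}$. Only finitely many of the functions $\phi_k(g)=\eta(gk^{-1})$, for $k\in G_x$, are non-zero on $E$. By Lemma~\ref{Lem:random}, they give disjoint random sets $\Omega_k\subset E\cap Lk$ such that $g,h\in E$ with $gh^{-1}\in K$ lie in the same set with probability greater than $1-\delta$. Let $T'$ be the average of the corresponding block diagonal parts of $T$. As in \eqref{eq:band}, we get $\|T-T'\|\leq n_K\delta\sup|a|\leq\e$. The block over $\Omega_k$ is a submatrix of $T_{r(k),W}$. This proves \eqref{eq:loc}.

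Now suppose that for every open $W\supset F$ there is $y_W\in s(L)$ with $\|T_{y_W,W}\|\geq\|a_F\|+\e$. Along a subnet, $y_W$ converges to a point $y$. Write $L\cap G_y=\{g_1,\ldots,g_m\}$, and choose continuous sections $g_i(\cdot)$ of $s$ near $y$ with $g_i(y)=g_i$. Since $L$ is compact, $L\cap G_{y_W}$ is eventually contained in $\{g_1(y_W),\ldots,g_m(y_W)\}$. If $r(g_i)\notin F$, then eventually $r(g_i(y_W))\notin W$. Hence, apart from zero rows and columns, $T_{y_W,W}$ is eventually a submatrix of
\[
\big(a(g_i(y_W)g_j(y_W)^{-1})\big)_{r(g_i),r(g_j)\in F}.
\]
These matrices converge to a matrix of norm at most $\|a_F\|$, which is a contradiction. Thus \eqref{eq:loc} gives $\|a_W\|\leq\|a_F\|+2\e$ for some $W$.
\end{proof}

\begin{lemma}\label{Lem:closed}
For an ideal $I$ of $B$ and a finite set $F\subset X$, the space $\{a_F\mid a\in I\}$ is closed in $M$.
\end{lemma}

\begin{proof}
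Take $a\in I$ and an open set $W\supset F$. Choose $\chi\in C_c(W)$ with $0\leq\chi\leq1$ and $\chi=1$ on $F$. Then $\chi a\chi\in I$, $(\chi a\chi)_F=a_F$ and $\|\chi a\chi\|\leq\|a_W\|$. By Lemma~\ref{Lem:usc}, our space is isometric to a quotient of the Banach space $I$. Hence it is complete.
\end{proof}

\section{$J^I$, $I_J$ and the seminorm $N$}\label{Sec:JI}

Let $D$ be the closure in $M$ of the finitely supported functions. This is an ideal of $M$, and the elements $1_F$ for finite $F\subset X$ form an approximate unit of $D$. Hence ideals of $D$ are ideals of $M$. The corner $1_xD1_x$ is the algebra $F^P(G_x^x)$ of the isotropy group.

\begin{definition}
A family $J=(J_x)_{x\in X}$ of ideals $J_x\subset F^P(G^x_x)$ is {\em invariant} if $1_gJ_{s(g)}1_{g^{-1}}=J_{r(g)}$ for all $g\in G$. It is {\em semicontinuous} if $x\mapsto\dist(a_x,J_x)$ is upper semicontinuous for all $a\in C_c(G)$, or equivalently for all $a\in B$.
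\end{definition}

For an invariant family $J$, the closed linear span of the spaces $1_gJ_{s(g)}$ is an ideal of $D$. We denote it by $J$ as well. It satisfies $1_zJ1_y=1_gJ_y$ for $g\in G^z_y$.

\begin{definition}
For an ideal $I$ of $B$ and an invariant family $J$, we set
\[
J^I_x=\{a_x\mid a\in I\},\qquad I_J=\{a\in B\mid a_{z,y}\in J\text{ for all }z,y\in X\}.
\]
\end{definition}

Since $I_J=\{a\in B\mid DaD\subset J\}$, this set is an ideal of $B$.

\begin{lemma}\label{Lem:JI}
For an ideal $I$ of $B$, the family $J^I$ is an invariant semicontinuous family of ideals, and $\{a_F\mid a\in I\}=1_FJ^I1_F$ for every finite $F\subset X$. In particular $I\subset I_{J^I}$. For $I=B$ we get $J^B=D$.
\end{lemma}

\begin{proof}
For $g\in G$, choose $v_g\in C_c(G)$ supported on a bisection with $v_g(g)=1$. Then
\[
1_ga1_h=(v_gav_h)_{r(g),s(h)}\qquad(a\in B,\ g,h\in G).
\]
This formula and Lemma~\ref{Lem:closed} show that each $J^I_x$ is an ideal, that $J^I$ is invariant, and that $\{a_{z,y}\mid a\in I\}=1_zJ^I1_y$. For $z,y\in F$, we can choose $v_z,v_y\in C_c(X)$ to vanish at the other points of $F$, and then $(v_zav_y)_F=a_{z,y}$. This gives the formula for $1_FJ^I1_F$. We have $J^B=D$ because $1_x\in J^B_x$. Finally, $\dist(a_x,J^I_x)=\inf_{c\in I}\|(a-c)_x\|$ is an infimum of functions of $x$ which are upper semicontinuous by Lemma~\ref{Lem:usc}.
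\end{proof}

\begin{lemma}\label{Lem:S}
A family $J$ is semicontinuous if and only if $\lim_{y\to x}\dist(c_y,J_y)=0$ whenever $c\in B$ and $x\in X$ satisfy $c_x\in J_x$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Assume it, and take $a\in B$ and $h\in J_x$. By Lemma~\ref{Lem:JI}, there is $c\in B$ with $c_x=h$. By Lemma~\ref{Lem:usc},
\[
\limsup_{y\to x}\dist(a_y,J_y)\leq\limsup_{y\to x}\|(a-c)_y\|\leq\|a_x-h\|.
\]
Taking the infimum over $h$ finishes the proof.
\end{proof}

For the rest of this section, we fix an invariant semicontinuous family $J$.

\begin{definition}
For $b\in D$ and $a\in M$, we set
\[
d(b)=\dist(b,J),\qquad N(a)=\sup\{d(a_F)\mid F\subset X\text{ is finite}\}.
\]
\end{definition}

These are seminorms dominated by the norm, and $I_J=\{a\in B\mid N(a)=0\}$. Since $J$ is an ideal of $M$, we have $d(a_F)=\dist(a_F,1_FJ1_F)$. For the same reason, multiplication by a function $X\to[0,1]$ on either side does not increase $d$ or $N$, and \eqref{eq:block} remains true with $d$ or $N$ in place of the norm.

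\begin{lemma}\label{Lem:entry}
For $a\in B$, the function $(z,y)\mapsto d(a_{z,y})$ is upper semicontinuous on $X\times X$.
\end{lemma}

\begin{proof}
We may assume that $a\in C_c(G)$. Suppose that $(z_\lambda,y_\lambda)\to(z,y)$ and $d(a_{z_\lambda,y_\lambda})\geq\kappa>0$. There are $g_\lambda\in G^{z_\lambda}_{y_\lambda}\cap\supp a$, and we may assume that they converge to some $g\in G^z_y$. Take $v\in C_c(G)$ which is supported on a bisection and equals $1$ near $g^{-1}$. Then $(va)_y=1_{g^{-1}}a_{z,y}$, and so $d((va)_y)=d(a_{z,y})$. In the same way, $d((va)_{y_\lambda})=d(a_{z_\lambda,y_\lambda})$ for large $\lambda$. Since $J$ is semicontinuous, we get $d(a_{z,y})\geq\kappa$.
\end{proof}

For a compact set $K\subset G$, we write $\widetilde K=\{(r(g),s(g))\mid g\in K\}$. Each set $X\times\{y\}$ or $\{z\}\times X$ contains at most $n_K$ points of $\widetilde K$.

\begin{lemma}\label{Lem:bound}
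For $c\in B$ and $\e>0$, there is a constant $C$ such that every non-empty finite set $E\subset X$ satisfies
\[
d(c_E)\leq\e+C\max_{z,y\in E}d(c_{z,y}).
\]
\end{lemma}

\begin{proof}
Take $f\in C_c(G)$ with $\|c-f\|\leq\e/3$, and set $K=\supp f$. We construct a linear contraction $\varPhi\colon B\to D$ with
\[
\|f_E-\varPhi(f)\|\leq\e/3,\qquad d(\varPhi(c))\leq C\max_{z,y\in E}d(c_{z,y}),
\]
where $C$ does not depend on $E$. This suffices, because then $\|c_E-\varPhi(c)\|\leq\e$.

If $P\subset\{1,\infty\}$, let $\varPhi(a)$ be the sum of $a_{z,y}$ over $(z,y)\in\widetilde K\cap(E\times E)$. Then $\varPhi(f)=f_E$, and estimating column sums and row sums shows that we can take $C=n_K$.

If $G$ is amenable, take a $(K,\delta)$-mean $\eta$ with $n_K\delta\sup|f|\leq\e/3$, and set $L=\supp\eta$. We apply Lemma~\ref{Lem:random} to the functions $\phi_x(y)=\sum_{h\in G^y_x}\eta(h)$ on $E$, indexed by $x\in X$. Only finitely many of them are non-zero. The random set $\Omega_x$ lies in $r(L\cap G_x)$, so it has at most $n_L$ points. Let $\varPhi(a)$ be the average of $\sum_xa_{\Omega_x}$. The first inequality follows from Lemma~\ref{Lem:random} and \eqref{eq:band}. By \eqref{eq:block}, $\varPhi$ is contractive and the second inequality holds with $C=n_L^2$.
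\end{proof}

\begin{proposition}\label{Prop:small}
Let $c\in B$, and let $F\subset X$ be a finite set with $c_F\in J$. For every $\e>0$ there is an open set $W\supset F$ with $N(c_W)\leq\e$.
\end{proposition}

\begin{proof}
Take $C$ from Lemma~\ref{Lem:bound} for $\e/2$. The function $d(c_{z,y})$ vanishes on $F\times F$. By Lemma~\ref{Lem:entry}, there is an open set $W\supset F$ such that $Cd(c_{z,y})\leq\e/2$ on $W\times W$. Then $d(c_E)\leq\e$ for all finite $E\subset W$.
\end{proof}

\section{A proof of $I_{J^I}=I$ and $J^{I_J}=J$}\label{Sec:proof}

We fix an invariant semicontinuous family $J$ and an ideal $S$ of $B$ with $J\subset J^S$. We are going to show that $N$ is the distance to $S\cap I_J$. Both equalities in the title will follow from this.

Take a non-zero $f\in C_c(G)$ with $N(f)<1$, and take $\e>0$. Set $K=\supp f$. For $m\in C(K)$, let $m\cdot f$ be the pointwise product, extended by zero. Let $\cM$ be the set of continuous functions $m\colon K\to[0,1]$ for which there exists $c\in S$ with
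\[
\|m\cdot f-c\|\leq1,\qquad N(c)\leq\e.
\]
This set is convex. In the next two lemmas, $\nu$ is a Radon probability measure on $K$.

\begin{lemma}\label{Lem:glue1}
If $G$ is amenable, then $\sup_{m\in\cM}\int m\,d\nu=1$.
\end{lemma}

\begin{proof}
Take $\delta>0$ and a $(K,\delta)$-mean $\eta$, and set $L=\supp\eta$. Let $x\in s(L)$ and $F=r(L\cap G_x)$. Since $d(f_F)<1$ and $J\subset J^S$, Lemma~\ref{Lem:JI} gives $c^x\in S$ with $(c^x)_F\in J$ and $\|(f-c^x)_F\|<1$. By Lemma~\ref{Lem:usc} and Proposition~\ref{Prop:small}, there is an open set $W_x\supset F$ with
\begin{equation}\label{eq:local}
\|(f-c^x)_{W_x}\|\leq1,\qquad N\big((c^x)_{W_x}\big)\leq\e.
\end{equation}
The set $V_x=X\setminus s(L\setminus r^{-1}(W_x))$ is an open neighborhood of $x$. Choose finitely many points $x_i\in s(L)$ and non-negative functions $\psi_i\in C_c(V_{x_i})$ with $\sum_i\psi_i=1$ on $s(L)$. We define
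\[
\phi_i(y)=\sum_{h\in G^y}\eta(h)\psi_i(s(h))\qquad(y\in X).
\]
The function $\phi_i$ is continuous and vanishes outside $W_{x_i}$. We have $\sum_i\phi_i=1$ on $r(K)\cup s(K)$, and
\[
\sum_i|\phi_i(r(g))-\phi_i(s(g))|\leq\sum_{h\in G^{s(g)}}|\eta(gh)-\eta(h)|<\delta\qquad(g\in K).
\]
By Lemma~\ref{Lem:random} and Fubini's theorem, there are disjoint open sets $\Omega_i\subset W_{x_i}$ such that $\bigcup_i\{g\in K\mid r(g),s(g)\in\Omega_i\}$ has measure greater than $1-\delta$. This set has a compact subset $K'$ with $\nu(K')>1-\delta$. Choose $\chi_i\in C_c(\Omega_i)$ with $0\leq\chi_i\leq1$ which equals $1$ on the compact set $(r(K')\cup s(K'))\cap\Omega_i$. We set
\[
m(g)=\sum_i\chi_i(r(g))\chi_i(s(g)),\qquad c=\sum_i\chi_ic^{x_i}\chi_i\in S.
\]
Then $m\cdot f-c=\sum_i\chi_i(f-c^{x_i})\chi_i$. By \eqref{eq:block} and \eqref{eq:local}, we get $m\in\cM$. Since $m=1$ on $K'$, we have $\int m\,d\nu>1-\delta$.
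\end{proof}

\begin{lemma}\label{Lem:glue2}
If $P\subset\{1,\infty\}$, then $\sup_{m\in\cM}\int m\,d\nu=1$.
\end{lemma}

\begin{proof}
For $\psi\in C_c(X\times X)$ and $a\in M$, we write $(\psi\cdot a)(g)=\psi(r(g),s(g))a(g)$. In the present case $\|\psi\cdot a\|\leq\sup|\psi|\,\|a\|$. Approximating $\psi$ uniformly by sums of products of functions of one variable, we get $\psi\cdot S\subset S$ and $\psi\cdot J\subset J$.

Set $w(z,y)=d(f_{z,y})$. This is a bounded Borel function by Lemma~\ref{Lem:entry}. The norm on $1_zD1_y$ is the $\ell^1$-norm. Hence $\sum_zw(z,y)\leq N(f)$ for all $y$ if $1\in P$, and $\sum_yw(z,y)\leq N(f)$ for all $z$ if $\infty\in P$. Take any $\delta>0$ with $N(f)+2n_K\delta\leq1$ and $n_K\delta\leq\e$.

For $e=(z,y)\in\widetilde K$, choose $c^e\in S$ with $(c^e)_{z,y}\in J$ and $\|(f-c^e)_{z,y}\|<w(e)+\delta$. There are open sets $V_e\ni z$ and $W_e\ni y$ with
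\[
\|1_{V_e}(f-c^e)1_{W_e}\|<w(e)+\delta,\qquad N(1_{V_e}c^e1_{W_e})<\delta.
\]
To see this, take $\chi,\chi'\in C_c(X)$ which equal $1$ near $z$ and near $y$ respectively, with $\chi(y)=\chi'(z)=0$ if $z\neq y$. Then apply Lemma~\ref{Lem:usc} to $\chi(f-c^e)\chi'$ and Proposition~\ref{Prop:small} to $\chi c^e\chi'$, with $F=\{z,y\}$.

Let $\widetilde\nu$ be the image of $\nu$ on $\widetilde K$. Split $\widetilde K$ into finitely many Borel sets on which $w$ varies by at most $\delta$, and approximate them from inside by compact sets. Cover each of these compact sets by finitely many rectangles $V_e\times W_e$ with $e$ in that set. Make the pieces disjoint, and approximate from inside again. We obtain disjoint compact sets $C_1,\ldots,C_k\subset\widetilde K$ and points $e_i\in\widetilde K$ with
\[
\widetilde\nu\Big(\bigcup_iC_i\Big)>1-\delta,\qquad C_i\subset V_{e_i}\times W_{e_i},\qquad w(e_i)\leq w+\delta\ \text{ on }C_i.
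\]
Finitely many compact sets with empty intersection have neighborhoods with empty intersection. Hence we can choose open sets $W_i'\subset W_{e_i}$ containing the second projections of the $C_i$, such that a subfamily of the $W_i'$ has a common point only if the corresponding projections do. We choose $V_i'\subset V_{e_i}$ in the same way for the first projections. Take $\psi_i\in C_c(V_i'\times W_i')$ with disjoint supports, $0\leq\psi_i\leq1$ and $\psi_i=1$ on $C_i$. We set
\[
m(g)=\sum_i\psi_i(r(g),s(g)),\qquad c=\sum_i\psi_i\cdot c^{e_i}\in S.
\]

Suppose $1\in P$. Take $y'\in X$ and let $\Lambda=\{i\mid y'\in W_i'\}$. There are $y\in X$ and points $(z_i,y)\in C_i$ for $i\in\Lambda$. They are distinct, so $|\Lambda|\leq n_K$. The column sum of $m\cdot f-c=\sum_i\psi_i\cdot(f-c^{e_i})$ at $y'$ is at most
\[
\sum_{i\in\Lambda}\big(w(e_i)+\delta\big)\leq\sum_{i\in\Lambda}w(z_i,y)+2n_K\delta\leq1.
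\]
For a finite set $F$, choose $b^i\in J$ with $\|(1_{V_i'}c^{e_i}1_{W_i'})_F-b^i\|<\delta$. The column sum of $c_F-\sum_i\psi_i\cdot b^i$ at $y'$ is at most $|\Lambda|\delta\leq\e$. If $\infty\in P$, the row sums satisfy the same bounds. Thus $m\in\cM$, and $\int m\,d\nu>1-\delta$.
\end{proof}

\begin{proposition}\label{Prop:dist}
For $a\in B$, we have $\dist(a,S\cap I_J)=N(a)$.
\end{proposition}

\begin{proof}
In the situation above, the constant $1$ is in the uniform closure of $\cM$. Otherwise the Hahn--Banach theorem gives a real Radon measure $\mu$ on $K$ with $\int(1-m)\,d\mu\geq1$ for all $m\in\cM$. The same inequality then holds for $|\mu|$, which contradicts Lemma~\ref{Lem:glue1} or Lemma~\ref{Lem:glue2}. By \eqref{eq:band}, it follows that there is $c\in S$ with $\|f-c\|\leq1+\e$ and $N(c)\leq\e$. By scaling and the density of $C_c(G)$, we obtain the following statement: if $b\in B$, $N(b)<\kappa$ and $\kappa'>0$, then there is $c\in S$ with $\|b-c\|<\kappa$ and $N(c)<\kappa'$.

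Take $\e>0$. Applying this statement repeatedly, we find $c^1,c^2,\ldots\in S$ with
\[
\|a-c^1\|<N(a)+\e,\qquad N(c^k)<2^{-k}\e,\qquad\|c^k-c^{k+1}\|<2^{-k}\e.
\]
Their limit $c$ lies in $S\cap I_J$, and $\|a-c\|\leq N(a)+2\e$. Conversely, $N(a)=N(a-c')\leq\|a-c'\|$ for all $c'\in I_J$.
\end{proof}

\begin{theorem}\label{Thm:G}
Let $G$ be a locally compact Hausdorff \'etale groupoid, and let $\emptyset\neq P\subset[1,\infty]$. Suppose that $G$ is amenable or that $P\subset\{1,\infty\}$. Then $I\mapsto J^I$ and $J\mapsto I_J$ are mutually inverse, inclusion preserving bijections between the ideals of $F^P(G)$ and the invariant semicontinuous families of ideals of the algebras $F^P(G_x^x)$. Moreover,
\[
\dist(a,I)=\sup_F\,\inf_{c\in I}\|(a-c)_F\|\qquad(a\in F^P(G)),
\]
where $F$ runs over the finite sets of units.
\end{theorem}

\begin{proof}
Take an ideal $I$. By Lemma~\ref{Lem:JI}, we can apply Proposition~\ref{Prop:dist} with $S=I$ and $J=J^I$, and we get $\dist(a,I)=N(a)$. This is the displayed formula, and it implies $I_{J^I}=I$.

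Take an invariant semicontinuous family $J$. Clearly $J^{I_J}_x\subset J_x$. Let $h\in J_x$ and $\e>0$, and choose $a\in B$ with $a_x=h$. By Proposition~\ref{Prop:small}, there is $\chi\in C_c(X)$ with $\chi(x)=1$ and $N(\chi a\chi)<\e$. Proposition~\ref{Prop:dist} with $S=B$ gives $c\in I_J$ with $\|\chi a\chi-c\|<\e$. Then $\|h-c_x\|<\e$. Since $J^{I_J}_x$ is closed, it contains $h$.
\end{proof}

\begin{remark}\label{Rem:HLS}
For $P=\{p\}$ with $1<p<\infty$, amenability cannot simply be dropped. Let $G$ be the group bundle of \cite{HLS}, with fibers $\Gamma_k=SL_3(\Z/2^k\Z)$ for $k\geq1$ and the fiber $\Gamma=SL_3(\Z)$ at infinity. The uniform probability measure on a finite symmetric generating set of $\Gamma$ containing the unit defines $f\in C_c(G)$. Let $e$ be the function equal to $1/|\Gamma_k|$ on $\Gamma_k$ and to $0$ on $\Gamma$. By property (T), the powers $f^m$ converge to $e$ in $F^2(G)$. The row sums and column sums of $f^m-e$ are at most $2$, so $e\in F^p(G)$ by the Riesz--Thorin theorem. Let $I$ consist of the elements of $F^p(G)$ which vanish on $\Gamma$, and let $I'$ be the closure of $C_c(G\setminus\Gamma)$. Then $J^I=J^{I'}$. However $e\in I\setminus I'$, because the restriction of $e$ to each $\Gamma_k$ has norm $1$.
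\end{remark}

\section{Admissible families}\label{Sec:adm}

We return to an SGDS $\Sigma$, with $P$ arbitrary. By Lemma~\ref{Lem:amen}, the preceding sections apply to $G_\Sigma$.

We set $A=F^P(\Z)$. Its elements are Fourier series $\sum_kh_ku^k$ of continuous functions on $\T$, where $u$ is the identity function. For $n\in\N$, let $\varPi_n\colon A\to A$ be the map which deletes the terms with $k\notin n\Z$, and set $A_n=\varPi_n(A)$. We call an ideal of $A$ {\em $n$-invariant} if $\varPi_n$ maps it into itself. For $n\geq1$ this means invariance under the rotation by $e^{2\pi i/n}$, and for $n=0$ it means that the ideal is $0$ or $A$ (Lemma~\ref{Lem:An}).

\begin{definition}\label{Def:adm}
A family $\cJ=(\cJ_x)_{x\in X}$ of ideals of $A$ is {\em admissible} if
\begin{enumerate}
\rom
\item $x\mapsto\dist(h,\cJ_x)$ is upper semicontinuous for every $h\in A$,
\item $\cJ_{\sigma(x)}=\cJ_x$ for every $x\in U$,
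\item whenever $\cJ_x\neq0,A$, the point $x$ is periodic, $\cJ_x$ is $n(x)$-invariant, and $\cJ_y=A$ for all $y$ sufficiently close to $x$ with $l(y)\neq l(x)$.
\end{enumerate}
\end{definition}

By the triangle inequality, (i) holds if and only if $\lim_{y\to x}\dist(h,\cJ_y)=0$ for all $x\in X$ and $h\in\cJ_x$. We will also use that $\dist(1,\cJ_y)<1$ implies $\cJ_y=A$.

For $a\in F^P(\Sigma)$ and $z,y\in X$, we set
\[
\hat a(z,y)=\sum_{(z,k,y)\in G_\Sigma}a(z,k,y)u^k\in A.
\]
We identify the algebra of the isotropy group at $x$ with $A_{n(x)}$, so that $a_x=\hat a(x,x)$. By Lemma~\ref{Lem:An}, the formula
\begin{equation}\label{eq:JJ}
J_x=\cJ_x\cap A_{n(x)}
\end{equation}
gives a bijection between the invariant families $J$ for $G_\Sigma$ and the families $\cJ$ which satisfy (ii) and in which each $\cJ_x$ is $n(x)$-invariant. Every admissible family is of this kind. Under this bijection $\dist(a_x,J_x)=\dist(a_x,\cJ_x)$, and $a_{z,y}\in J$ if and only if $\hat a(z,y)\in\cJ_y$.

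\begin{lemma}\label{Lem:net}
Every net $x_\lambda\to x$ in $X$ has a subnet of one of the following two types.
\begin{enumerate}
\item[{\rm (a)}] The point $x$ is periodic, $l(x_\lambda)=l(x)$, and $n(x_\lambda)$ is a constant positive multiple $m$ of $n(x)$. For all $a\in F^P(\Sigma)$ we have $a_{x_\lambda}\to\varPi_m(a_x)$ in $A$.
\item[{\rm (b)}] For all $a\in F^P(\Sigma)$ we have $a_{x_\lambda}\to\varPi_0(a_x)$ in $A$. If $x$ is periodic, then either $l(x_\lambda)\neq l(x)$ for all $\lambda$, or $n(x_\lambda)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check the convergence of $a_{x_\lambda}$ for $a\in C_c(G_\Sigma)$.

Suppose first that some compact subset of $G_\Sigma\setminus X$ meets the isotropy group of $x_\lambda$ for a cofinal set of $\lambda$. Passing to a subnet and taking inverses if necessary, we get $(x_\lambda,k,x_\lambda)\to(x,k,x)$ with $k\geq1$. Thus $x$ is periodic. Set $l=l(x)$. The limit lies in the open set $Z(l+k,l)$, so eventually $l(x_\lambda)\leq l$ and $n(x_\lambda)$ divides $k$. We may assume that $l(x_\lambda)=l'$ and $n(x_\lambda)=m$ are constant. Since $x$ is in the domain of every power of $\sigma$, continuity gives $\sigma^{l'+m}(x)=\sigma^{l'}(x)$. Hence $l'=l$ and $n(x)$ divides $m$. For $j\in m\N$, we have $(x_\lambda,j,x_\lambda)\to(x,j,x)$ in $Z(l+j,l)$, and the inverses converge as well. Only finitely many integers $j$ occur in the support of $a$. This proves (a).

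Suppose next that there is no such compact set. Then $a_{x_\lambda}$ is eventually the constant $a(x_\lambda,0,x_\lambda)$, which converges to $\varPi_0(a_x)$. Let $x$ be periodic and $l=l(x)$. Passing to a subnet, we may assume that $l(x_\lambda)=l$ holds for no $\lambda$ or for all $\lambda$. In the second case $n(x_\lambda)\to\infty$. Indeed, if $n(x_\lambda)=m$ along a subnet, then $(x_\lambda,m,x_\lambda)\to(x,m,x)$ in $Z(l+m,l)$, contrary to our assumption. This proves (b).
\end{proof}

\begin{proposition}\label{Prop:adm}
Let $J$ and $\cJ$ correspond under \eqref{eq:JJ}. Then $J$ is semicontinuous if and only if $\cJ$ is admissible.
\end{proposition}

\begin{proof}
We use the criterion of Lemma~\ref{Lem:S}. A failure of this criterion, of (i), or of the last part of (iii) is witnessed by a net $x_\lambda\to x$ together with all its subnets. Hence it suffices to consider nets of type (a) or (b).

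Suppose that $J$ is semicontinuous. Take a net of type (b). If $\cJ_x=0$, there is nothing to prove. Otherwise $J_x$ contains an element with constant term $1$, and this element is $a_x$ for some $a\in F^P(\Sigma)$. Then $a_{x_\lambda}\to1$ and $\dist(a_{x_\lambda},\cJ_{x_\lambda})\to0$. Hence $\cJ_{x_\lambda}=A$ eventually, so (i) and (iii) hold along the net. For a net of type (a), only (i) needs a proof. Take $h\in\cJ_x$, and choose $a^k\in F^P(\Sigma)$ with $(a^k)_x=\varPi_{n(x)}(u^{-k}h)\in J_x$ for $0\leq k<m$. Then
\[
\sum_{k=0}^{m-1}u^k(a^k)_{x_\lambda}\to\sum_{k=0}^{m-1}u^k\varPi_m(u^{-k}h)=h.
\]
The distance from the left-hand side to $\cJ_{x_\lambda}$ tends to $0$. Hence $\dist(h,\cJ_{x_\lambda})\to0$.

Conversely, suppose that $\cJ$ is admissible, and take $a\in F^P(\Sigma)$ with $a_x\in J_x$. Since $\varPi_{n(x_\lambda)}$ is a contraction preserving $\cJ_{x_\lambda}$, (i) gives
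\[
\dist\big(\varPi_{n(x_\lambda)}(a_x),\cJ_{x_\lambda}\big)\leq\dist(a_x,\cJ_{x_\lambda})\to0.
\]
If the net is of type (a), or of type (b) with $n(x_\lambda)\to\infty$, then $a_{x_\lambda}-\varPi_{n(x_\lambda)}(a_x)\to0$, and so $\dist(a_{x_\lambda},\cJ_{x_\lambda})\to0$. There remain the nets of type (b) for which $x$ is not periodic or $l(x_\lambda)\neq l(x)$ for all $\lambda$. If $\cJ_x=0$, then $a_{x_\lambda}\to\varPi_0(a_x)=0$. If $\cJ_x=A$, then $\cJ_{x_\lambda}=A$ eventually by (i). If $\cJ_x\neq0,A$, then $\cJ_{x_\lambda}=A$ eventually by (iii). In every case $\dist(a_{x_\lambda},\cJ_{x_\lambda})\to0$.
\end{proof}

\begin{definition}
For an ideal $I$ of $F^P(\Sigma)$, let $\cJ^I_x$ be the ideal of $A$ generated by $\{\hat a(x,x)\mid a\in I\}$. For an admissible family $\cJ$, we set
\[
I_\cJ=\{a\in F^P(\Sigma)\mid\hat a(z,y)\in\cJ_y\text{ for all }z,y\in X\}.
\]
\end{definition}

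\begin{theorem}\label{MainThm}
Let $\Sigma$ be any SGDS, and let $\emptyset\neq P\subset[1,\infty]$. Then $I\mapsto\cJ^I$ and $\cJ\mapsto I_\cJ$ are mutually inverse, inclusion preserving bijections between the ideals of $F^P(\Sigma)$ and the admissible families of ideals of $F^P(\Z)$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{Lem:amen}, Theorem~\ref{Thm:G} and Proposition~\ref{Prop:adm}.
\end{proof}

\section{Admissible sets and prime ideals}\label{Sec:prime}

For $Y\subset X\times\T$, let $Y_x\subset\T$ be its fiber over $x$. The set $Y$ is {\em admissible} in the sense of \cite[Definition~5.7]{K} if it has the following properties. It is closed, and $Y_{\sigma(x)}=Y_x$ for $x\in U$. Whenever $Y_x\neq\emptyset,\T$, the point $x$ is periodic, $e^{2\pi i/n(x)}Y_x=Y_x$, and $Y_y=\emptyset$ for all $y$ sufficiently close to $x$ with $l(y)\neq l(x)$. Intersections of admissible sets are admissible.

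For a closed set $E\subset\T$, let $j(E)$ be the closure of the set of elements of $A$ which vanish near $E$.

\begin{definition}
For an ideal $I$ of $F^P(\Sigma)$, let $Y_I\subset X\times\T$ be the set whose fiber over $x$ is the zero set of $\cJ^I_x$. For an admissible set $Y$, we set
\begin{align*}
I_Y&=\{a\in F^P(\Sigma)\mid \hat a(z,y)\text{ vanishes on }Y_y\text{ for all }z,y\in X\},\\
I^0_Y&=\{a\in F^P(\Sigma)\mid \hat a(z,y)\in j(Y_y)\text{ for all }z,y\in X\}.
\end{align*}
\end{definition}

Both sets are ideals, because they are of the form $I_J$ for invariant families $J$. For $P=\{2\}$, the representation $\pi_{(x,\gamma)}$ of \cite{K} sends $a$ to the matrix $(\hat a(z,y)(\gamma))_{z,y}$ over the orbit of $x$. Hence $Y_I$ and $I_Y$ have the same meaning as in \cite{K} in this case.

\begin{proposition}\label{Prop:hull}
The map $I\mapsto Y_I$ sends the set of ideals of $F^P(\Sigma)$ onto the set of admissible sets. For an admissible set $Y$, we have
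\[
Y\subset Y_I\iff I\subset I_Y,\qquad Y_I\subset Y\iff I_Y^0\subset I.
\]
\end{proposition}

\begin{proof}
Suppose $(x,\gamma)\notin Y_I$, and take $h\in\cJ^I_x$ with $h(\gamma)=1$. For $y$ near $x$, there is $h'\in\cJ^I_y$ with $\|h-h'\|<1/2$, and $h'$ has no zero where $|h|>1/2$. Hence $Y_I$ is closed. The other properties of an admissible set follow from (ii) and (iii) in Definition~\ref{Def:adm}.

Let $Y$ be admissible. Since $Y$ is closed and $\T$ is compact, a function which vanishes near $Y_x$ also vanishes near $Y_y$ for all $y$ close to $x$. Thus the family $(j(Y_x))_x$ satisfies (i), and it clearly satisfies (ii) and (iii). By Theorem~\ref{MainThm}, it is the family of $I_Y^0$. Now Lemma~\ref{Lem:reg} gives $Y_{I_Y^0}=Y$ and the second equivalence. The first equivalence follows from $I=I_{\cJ^I}$ and the definitions.
\end{proof}

\begin{lemma}\label{Lem:orbit}
Let $O$ be an orbit.
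\begin{enumerate}
\rom
\item Let $\cJ$ be an admissible family with $\cJ_y\neq A$ for $y\in O$. If $x$ is an accumulation point of $O$, then $\cJ_x$ is $0$ or $A$.
\item Suppose that $O$ contains a periodic point $x$ which is isolated in $O$, and let $H$ be an $n(x)$-invariant ideal of $A$. Then the family equal to $H$ on $O$, to $0$ on $\overline O\setminus O$ and to $A$ outside $\overline O$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma$ is a local homeomorphism, $y\in U$ is an accumulation point of $O$ if and only if $\sigma(y)$ is.

(i) Suppose $\cJ_x\neq0,A$. Replacing $x$ by $\sigma^{l(x)}(x)$, we may assume $l(x)=0$. By (iii) in Definition~\ref{Def:adm}, all $y\in O$ near $x$ satisfy $l(y)=0$. An orbit contains only finitely many such points, which is a contradiction.

(ii) By the first remark, the family is constant on orbits, and every point of $O$ is isolated in $\overline O$. Thus each point where the ideal is non-zero has a punctured neighborhood on which the ideal is $A$. The three conditions follow.
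\end{proof}

The case $P=\{2\}$ of the next theorem is \cite[Theorem~7.8]{K}.

\begin{theorem}\label{Thm:sharp}
The map $I\mapsto Y_I$ is a bijection from the ideals of $F^P(\Sigma)$ to the admissible sets if and only if $P=\{2\}$ or no periodic point is isolated in its orbit.
\end{theorem}

\begin{proof}
The map is onto by Proposition~\ref{Prop:hull}. If $P=\{2\}$, then $A=C(\T)$. If no periodic point is isolated in its orbit, then every $\cJ^I_x$ is $0$ or $A$ by Lemma~\ref{Lem:orbit}~(i). In both cases $\cJ^I_x$ is determined by its zero set, and the map is injective by Theorem~\ref{MainThm}.

Now suppose that $P\neq\{2\}$ and that a periodic point $x$ is isolated in its orbit. By Lemma~\ref{Lem:An} and Proposition~\ref{Prop:Mall}, there are two distinct $n(x)$-invariant ideals of $A$ with the same zero set. By Lemma~\ref{Lem:orbit}~(ii) and Theorem~\ref{MainThm}, they give two distinct ideals of $F^P(\Sigma)$ with the same admissible set.
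\end{proof}

A proper ideal $I$ is {\em prime} if $I_1I_2\subset I$ implies $I_1\subset I$ or $I_2\subset I$ for ideals $I_1,I_2$. A non-empty admissible set $Y$ is {\em irreducible} if $Y\subset Y_1\cup Y_2$ implies $Y\subset Y_1$ or $Y\subset Y_2$ for admissible sets $Y_1,Y_2$. For example, the smallest admissible set $Y(x,\gamma)$ containing a point $(x,\gamma)$ is irreducible.

\begin{theorem}\label{Thm:prime}
The map $Y\mapsto I_Y$ is a bijection from the irreducible admissible sets to the prime ideals of $F^P(\Sigma)$, and from all admissible sets to the intersections of prime ideals. In particular, the space of prime ideals with its hull-kernel topology does not depend on $P$.
\end{theorem}

\begin{proof}
By Proposition~\ref{Prop:hull}, $Y_{I_Y}=Y$, so the map is injective.

Let $I_1,I_2$ be ideals, and let $I'$ be the closed linear span of $I_1I_2$. We claim that $J_x^{I'}$ is the closed linear span of $J^{I_1}_xJ^{I_2}_x$. Take $a\in I_1$ and $b\in I_2$. Since $b1_x\in D$, the sum $(ab)_x=\sum_ya_{x,y}b_{y,x}$ converges in norm. Each term equals $(a_{x,y}1_g)(1_{g^{-1}}b_{y,x})\in J^{I_1}_xJ^{I_2}_x$, where $g$ has source $x$ and range $y$. Conversely, $a_xb_x$ is the limit of $(a\chi b)_x$, where $\chi\in C_c(X)$, $0\leq\chi\leq\chi(x)=1$ and the support of $\chi$ shrinks to $x$. This proves the claim. It follows that $\cJ_x^{I'}$ is the closed linear span of $\cJ^{I_1}_x\cJ^{I_2}_x$, and so $Y_{I'}=Y_{I_1}\cup Y_{I_2}$. By Proposition~\ref{Prop:hull}, $I_Y$ is therefore prime when $Y$ is irreducible.

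Let $I$ be prime, and set $Y=Y_I$. Suppose $Y\subset Y_1\cup Y_2$ with $Y_1,Y_2$ admissible. Then $j((Y_1)_x)j((Y_2)_x)\subset j(Y_x)\subset\cJ^I_x$ for all $x$. By the claim and Theorem~\ref{MainThm}, $I^0_{Y_1}I^0_{Y_2}\subset I$. Hence $I^0_{Y_i}\subset I$ for some $i$, that is, $Y\subset Y_i$. Thus $Y$ is irreducible.

To prove $I=I_Y$, it suffices by Theorem~\ref{MainThm} and Lemma~\ref{Lem:reg} to show that each fiber of $Y$ is finite or $\T$. As shown above, $Y$ corresponds to a prime ideal of $C^*(\Sigma)$. By \cite[Theorem~4.16]{K}, such an ideal is either gauge-invariant or the kernel of $\pi_{(x,\gamma)}$ for a periodic point $x$ isolated in its orbit $O$. In the first case, all fibers of $Y$ are $\emptyset$ or $\T$. In the second case, $Y=Y(x,\gamma)$. Apply Lemma~\ref{Lem:orbit}~(ii) to the ideal of functions vanishing on $\{\mu\in\T\mid\mu^{n(x)}=\gamma^{n(x)}\}$. This shows that the fibers of $Y$ are finite over $O$ and empty outside $\overline O$. By Lemma~\ref{Lem:orbit}~(i), they are $\emptyset$ or $\T$ over $\overline O\setminus O$. Hence $I=I_Y$.

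Finally, for any admissible $Y$, the ideal $I_Y$ is the intersection of the prime ideals $I_{Y(x,\gamma)}$ with $(x,\gamma)\in Y$. Conversely, if $I=\bigcap_\alpha I_{Y_\alpha}$, then $Y_\alpha\subset Y_I$ for all $\alpha$. Hence $I\subset I_{Y_I}\subset\bigcap_\alpha I_{Y_\alpha}=I$. The closed sets of the hull-kernel topology correspond to the sets $\{Y'\text{ irreducible}\mid Y'\subset Y\}$ with $Y$ admissible, and these do not depend on $P$.
\end{proof}

\appendix

\section{The algebra $F^P(\Z)$}\label{Sec:App}

Let $A=F^P(\Z)$. Testing on truncations of the sequences $(\gamma^k)_k$, we see that a Laurent polynomial $h=\sum_kh_ku^k$ satisfies $\sup_\T|h|\leq\|h\|\leq\sum_k|h_k|$. Thus we have contractive inclusions $\ell^1(\Z)\subset A\subset C(\T)$. Since $\|u^{\pm1}\|=1$, the spectrum of $A$ is $\T$. Since $A$ contains all smooth functions, it is a regular Banach function algebra.

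\begin{lemma}\label{Lem:An}
The maps $\varPi_n$ are contractive, and $\varPi_n(h)\to\varPi_0(h)$ as $n\to\infty$ for $h\in A$. We have $A_n=F^P(n\Z)$ isometrically. The $0$-invariant ideals are $0$ and $A$. For $n\geq1$, the $n$-invariant ideals are those invariant under the rotation by $e^{2\pi i/n}$. For every $n\in\N$, the map $H\mapsto H\cap A_n$ is a bijection from the $n$-invariant ideals of $A$ to the ideals of $A_n$, the ideal $H$ is generated by $H\cap A_n$, and $\dist(h,H)=\dist(h,H\cap A_n)$ for $h\in A_n$.
\end{lemma}

\begin{proof}
Rotations are implemented by diagonal matrices with entries in $\T$, so they are isometric. Each $\varPi_n$ is an average of rotations. The convergence is clear for Laurent polynomials, and follows in general by density. The matrix of an element of $A_n$ is block diagonal over the cosets of $n\Z$, which gives $A_n=F^P(n\Z)$. A non-zero ideal contains an element with constant term $1$, and this settles the case $n=0$. For $n\geq1$, the remaining assertions follow because $\varPi_n$ is a contractive $A_n$-linear projection and $h=\sum_{k=0}^{n-1}u^k\varPi_n(u^{-k}h)$ is the decomposition of $h$ into eigenvectors of the rotation.
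\end{proof}

\begin{lemma}\label{Lem:reg}
Let $E\subset\T$ be closed. The zero set of $j(E)$ is $E$, and an ideal of $A$ contains $j(E)$ if and only if its zero set is contained in $E$. If $E$ is finite or $E=\T$, then $j(E)$ is the only ideal with zero set $E$.
\end{lemma}

\begin{proof}
The statements in the second sentence hold in every regular unital Banach function algebra; see \cite[Chapter~VIII, Section~5]{Kz}. The case $E=\T$ is trivial. Let $E$ be finite. By the Wiener--Ditkin theorem (see \cite[Section~7.2]{Ru}), every element of $\ell^1(\Z)$ which vanishes on $E$ is an $\ell^1$-limit of elements which vanish near $E$. Hence the dense image of $\ell^1(\Z)$ in $A/j(E)$ has dimension at most $|E|$. Therefore $j(E)$ consists of all elements of $A$ vanishing on $E$.
\end{proof}

For $P=\{1\}$ the following is Malliavin's theorem (see \cite[Section~7.6]{Ru}). We adapt the probabilistic proof due to Kahane (see \cite{Ka}).

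\begin{proposition}\label{Prop:Mall}
If $P\neq\{2\}$, then there is $f\in A$ such that $f$ and $f^2$ generate different ideals of $A$.
\end{proposition}

\begin{proof}
We write $|h|_q$ for the $\ell^q$-norm of the Fourier coefficients of $h$, and $q'$ for the conjugate exponent. Take $p\in P\setminus\{2\}$, and set $q=\max\{p,p'\}>2$. Looking at one column and one row of the matrix of $h\in A$, we get $|h|_{q'}\leq\|h\|$.

Let $\xi_1,\xi_2,\ldots$ be complex random variables whose real and imaginary parts are all independent standard Gaussians. The real function $f=\sum_jj^{-2}\operatorname{Re}(\xi_ju^{4^j})$ is almost surely in $\ell^1(\Z)$. For $h\in C(\T)$, we have
\[
|h|_4^4=\int_{\T^3}h(\gamma)\overline{h(\alpha\gamma)}\,\overline{h(\beta\gamma)}h(\alpha\beta\gamma)\,d\alpha\,d\beta\,d\gamma
\]
with normalized Haar measures. Hence for $t\in\R$, the expectation of $|e^{itf}|_4^4$ equals
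\[
\int_{\T^2}\exp\Big(-\frac{t^2}{2}\sum_jj^{-4}|1-\alpha^{4^j}|^2|1-\beta^{4^j}|^2\Big)\,d\alpha\,d\beta.
\]
Consider the event that $\alpha^{4^j}$ and $\beta^{4^j}$ both have negative real parts. Up to a null set, it depends only on the $(j+1)$-st digits in base $4$ of $\arg\alpha/2\pi$ and $\arg\beta/2\pi$. These events are therefore independent, and each has probability $1/4$. So the integral is at most
\[
\prod_j\Big(\frac34+\frac14e^{-2t^2/j^4}\Big)\leq(4/5)^{\lfloor\sqrt{|t|}\rfloor}.
\]
Since $|e^{itf}|_2=1$, we have $|e^{itf}|_q\leq|e^{itf}|_4^{\theta}$ for some $\theta\in(0,1]$ depending only on $q$. By Jensen's inequality and Fubini's theorem, we can fix a real function $f\in\ell^1(\Z)$ with $\int_\R(1+|t|)|e^{itf}|_q\,dt<\infty$.

We define $\tau_0=\int_\R e^{itf}dt$ and $\tau_1=\int_\R ite^{itf}dt$ in $\ell^q(\Z)$. The constant term of $e^{itf}$ is a non-zero continuous integrable function of $t$, so its Fourier transform is non-zero somewhere. After adding a real constant to $f$, we may therefore assume $\tau_0\neq0$. Integration by parts gives $f\tau_0=0$ and $f\tau_1=-\tau_0$; the boundary terms tend to $0$ along suitable sequences by integrability. Thus $f^2\tau_1=0$ and $f\tau_1\neq0$. The constant term of $h\tau_1$ is a bounded linear functional of $h\in A$. It vanishes on the ideal generated by $f^2$, but not on the ideal generated by $f$.
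\end{proof}

\end{document}
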